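\documentclass[twoside,10pt]{article}
\usepackage{amssymb,amsmath,amsfonts,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bproof{\noindent{\it Proof. }}
\def\eproof{\null\hfill{$\Box$}\bigskip}
\newcommand{\Er}{\mathbb{R}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Le}{\mathbb{L}}
\newcommand{\Ers}{\mathbb{R}^{3\times3}_{\mathrm{sym}}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\mathsf{t}}
\def\C{\mathrm{C}}
\def\D{\mathrm{D}}
\def\H{\mathrm{H}}
\def\L{\mathrm{L}}
\def\W{\mathrm{W}}
\def\ee{\mathrm{e}}
\def\dd{\,\mathrm{d}}
\def\calQ{\mathcal{Q}}
\def\eqldef{\overset{\text{\tiny def}}{=}}

\begin{document}

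\title{Global existence result for rate-independent phase transformations
with latent heat and adiabatic jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We study three-dimensional generalized standard solids in which an internal
variable exchanges latent heat with a heat-conducting body. Existence was known
for such models when the flow rule is regularized by viscosity. We prove global
existence for the rate-independent flow rule itself, for nonconvex energies,
exact convex constraints, and data and coupling of arbitrary size. In the
absence of thermal expansion, no viscosity is needed in the momentum equation
either. The solutions are parametrized curves, obtained by vanishing viscosity.
They satisfy the flow rule almost everywhere, the total energy balance and the
Clausius--Duhem inequality, and their jumps are adiabatic. The proof rests on an
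$\L^1$ theory for the time-differentiated flow rule, in which the thermal terms
are controlled by the entropy production.

\medskip
\noindent{\bf Key words.}
Rate-independent systems, latent heat, vanishing viscosity, parametrized
solutions, entropy production, shape memory alloys.

\medskip
\noindent{\bf AMS Subject Classification:}
35K55, 49J40, 74C05, 74F05, 74N30, 80A17.

\section{Introduction}\label{s:intro}

The martensitic transformation in a shape memory alloy is hysteretic and, to a
good approximation, rate-independent. It also absorbs or releases latent heat,
and the resulting change of temperature shifts the stress at which the
transformation proceeds. Both effects fit into the theory of generalized standard
materials \cite{HaN75}. The state consists of a \emph{displacement} $u$, with
strain $\ee(u)\eqldef\frac12(\nabla u{+}\nabla u^{\mathsf T})$, an
\emph{internal variable} $z\in\Er^m$ and a \emph{temperature} $\theta$. Following
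Paoli and Petrov \cite{PaP11}, we take the free energy
$W_1-W_0(\theta)+\theta W_2$, where
\begin{equation}\label{eq:free}
W_1\eqldef\tfrac12\Ee(\ee(u){-}Ez){:}(\ee(u){-}Ez)+\tfrac\nu2|\nabla z|^2+J(z)+H_1(z),
\qquad W_2\eqldef\alpha\dive u+H_2(z).
\end{equation}
Here $Ez$ is the transformation strain, $J$ is convex and carries the constraints
on $z$, $H_1$ and $H_2$ are smooth hardening functions, and $\alpha$ accounts for
thermal expansion. The evolution is governed by
\begin{subequations}\label{eq:sys}
\begin{align}
&-\dive\bigl(\Ee(\ee(u){-}Ez)+\alpha\theta\mathbf I+\Le\ee(\dot u)\bigr)=\ell,\label{eq:sys1}\\
&\partial\Psi(\dot z)+\eps\dot z-\nu\Delta z+\partial J(z)\ni
F(u,z,\theta)\eqldef E^*\Ee(\ee(u){-}Ez)-\D H_1(z)-\theta\D H_2(z),\label{eq:sys2}\\
&c(\theta)\dot\theta-\dive(\kappa\nabla\theta)
=\Psi(\dot z)+\eps|\dot z|^2+\Le\ee(\dot u){:}\ee(\dot u)
+\theta\bigl(\alpha\dive\dot u+\D H_2(z){\cdot}\dot z\bigr).\label{eq:sys3}
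\end{align}
\end{subequations}
The dissipation potential $\Psi$ is positively $1$-homogeneous,
$c(\theta)=\theta W_0''(\theta)$ is the heat capacity, $\kappa$ is the
conductivity, and $\Le$ and $\eps\ge0$ are viscosities. The transformation is
rate-independent precisely when $\eps=0$.

For $\eps=0$, the natural estimates make $\dot z$ a measure at best. The
temperature then solves a heat equation with measure data, and it jumps when $z$
does. So the latent heat term $\theta\D H_2(z){\cdot}\dot z$ has no evident
meaning. The three-dimensional existence theory has avoided this product in three
ways. In \cite{MiP07,MPP09} the temperature is prescribed. In the theory of
Roub\'\i\v cek \cite{Rou10} (see also \cite[Ch.~5]{MiR15} and
\cite{LRTT18,Ros18}), the heat equation is solved, but the free energy does not
couple $\theta$ with $z$, so that there is no latent heat. In \cite{PaP11} the
coupling is kept and the flow rule is made viscous (see also \cite{BeR12} for a
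mesoscopic model). The global result of \cite{PaP11} requires in addition that
$\Le$ be positive definite, that the constraints be penalized, and that $c$ grow
at least like $\theta^3$. For wires, the fully coupled rate-independent
Souza--Auricchio problem was solved by Krej\v c\'\i\ and Stefanelli
\cite{KrS10,KrS11}, by means of hysteresis operators and under restrictions on
the coupling; see the survey \cite{GrS15}. We know of no published existence
result for \eqref{eq:sys} with $\eps=0$ and $\D H_2\neq0$.

We prove such a result (Theorem \ref{th:global}). It is global in time and needs
no convexity of $H_1$ or $H_2$, no smallness of the data or of the coupling, and
no penalization of $J$. It holds when $\Le$ is positive definite, and also when
$\Le=0$ and $\alpha=0$, in which case the model contains no viscosity at all. The
heat capacity need only grow linearly at infinity. Since jumps must be expected,
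we use parametrized solutions, introduced for isothermal problems in \cite{EfM06}
and developed in \cite{KRZ13,MiZ14,MRS16}. We obtain them as limits of solutions
of \eqref{eq:sys} as $\eps\to0$. Along a suitable parameter, the dissipation and
the latent heat are both integrable functions, and a jump is resolved as a viscous
transition during which no heat is conducted.

The plan is the following. Section \ref{s:model} discusses the model, and Section
\ref{s:form} gives the assumptions and the notion of solution. Sections
\ref{s:flow} and \ref{s:reg} treat the viscous flow rule and a regularized version
of \eqref{eq:sys}. The two main ingredients come next: a uniform estimate of
$\dot z$ in Section \ref{s:est}, and a compactness result for the temperature,
valid inside jumps, in Section \ref{s:comp}. The global existence result is
deduced in Section \ref{s:global}.

\section{Mechanical model}\label{s:model}

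We normalize $W_0'(\theta)=\int_1^\theta c(r)r^{-1}\dd r$. The \emph{enthalpy},
the \emph{entropy} and the \emph{total energy} are
\[
\vartheta=g(\theta)\eqldef\int_0^\theta c(r)\dd r,\qquad
\mathfrak s\eqldef W_0'(\theta)-W_2,\qquad
\mathcal E\eqldef\int_\Omega(W_1+g(\theta))\dd x .
\]
Let $\xi\eqldef\Psi(\dot z)+\eps|\dot z|^2+\Le\ee(\dot u){:}\ee(\dot u)\geq0$. For
a thermally insulated body, testing \eqref{eq:sys} with $(\dot u,\dot z,1)$ and
dividing \eqref{eq:sys3} by $\theta$ give, formally, the two laws of
thermodynamics:
\begin{equation}\label{eq:laws}
\dot{\mathcal E}=\langle\ell,\dot u\rangle,\qquad
\dot{\mathfrak s}-\dive(\kappa\nabla\log\theta)
=\frac\xi\theta+\kappa\nabla\log\theta{\cdot}\nabla\log\theta .
\end{equation}

Our assumptions cover both examples of \cite{PaP11}. In the mixture models of
\cite{MTL02,GMH02}, $z$ is the vector of phase fractions,
$Ez=\sum_iz_iE_i$, and $J$ is the indicator function of the simplex
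$\{z_i\ge0,\ \sum_iz_i=1\}$. The function $H_1$ is a smooth mixing energy,
typically nonconvex, and $-H_2$ contains the entropies of the phases. In the
Souza--Auricchio model \cite{SMZ98,AuP04}, $z$ is a deviatoric tensor, $Ez=z$, and
$J$ is the indicator function of a ball plus a nonnegative multiple of $|z|$. Only
in the temperature-dependent part of the hardening do we keep the usual smoothing
of the norm, as in $H_2(z)=\beta\sqrt{d^2+|z|^2}$ with $d>0$.

Jumps are familiar for nonconvex energies. With thermal coupling they can be
forced by convex ones too. Consider a spatially homogeneous process with
$z\in[0,1]$, $\Le=0$, $\alpha=\eps=0$, $\Psi(\dot z)=R|\dot z|$,
$H_1(z)=\frac h2z^2$ and $H_2(z)=-\beta z$, where $R,h,\beta>0$. While $z$
increases, the resolved stress is $\tau=R+hz-\beta\theta$, and
$c(\theta)\dd\theta=(R{-}\beta\theta)\dd z$. Thus
$\dd\tau/\dd z=h-\beta(R{-}\beta\theta)/c(\theta)$. If this is negative, the
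process cannot follow an increasing stress continuously.

To resolve the jumps, we write $t=\st(s)$ and denote $\partial_s$ by a prime. Then
$\eps\dot z=\lambda z'$ with $\lambda\st'=\eps$, and
$\partial\Psi(\dot z)=\partial\Psi(z')$. After multiplying \eqref{eq:sys3} by
$\st'$, we obtain a system which still makes sense for $\eps=0$ and on intervals
where $\st$ is constant.

\section{Mathematical formulation}\label{s:form}

Let $\Omega\subset\Er^3$ be a bounded Lipschitz domain, let
$\Gamma\subset\partial\Omega$ be nonempty and relatively open, and let $T>0$. We
put $U\eqldef\{u\in\H^1(\Omega;\Er^3):u_{|\Gamma}=0\}$, a space on which Korn's
inequality holds. We impose homogeneous Neumann conditions on $z$ and $\theta$, and
we denote by $A$ the self-adjoint Neumann realization of $-\nu\Delta$ in
$\L^2(\Omega;\Er^m)$. We write $\calQ_\tau\eqldef\Omega\times(0,\tau)$, we omit
$\Omega$ in function spaces, and $\|\cdot\|_p$ is the norm of $\L^p$. Our
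assumptions are the following.
\begin{enumerate}[({A}1)]
\item $\nu>0$, $E\in\L^\infty(\Omega;\mathcal L(\Er^m,\Ers))$, and $\Ee$ is
measurable, bounded, symmetric and uniformly positive definite on $\Ers$. One of
two cases holds:
\[
\text{(V) $\Le$ has the same properties as $\Ee$, and $\alpha\in\Er$;}\qquad
\text{(I) $\Le=0$ and $\alpha=0$.}
\]
\item $\Psi:\Er^m\to\Er$ is convex and positively $1$-homogeneous, with
$\Psi(v)\ge c^\Psi|v|$ for some $c^\Psi>0$.
\item $J:\Er^m\to[0,\infty]$ is proper, convex and lower semicontinuous, with
bounded domain, and $H_1,H_2\in\C^2(\Er^m)$.
\item $\kappa=\kappa(\ee(u),z,\theta)\in\Ers$ is continuous, bounded and uniformly
positive definite. Moreover $c\in\C^1([0,\infty))$ and, for some $c_0,C_0>0$,
\begin{equation}\label{eq:c}
\forall\theta\ge0:\quad c(\theta)\ge c_0(1{+}\theta),\qquad
(1{+}\theta)^2|c'(\theta)|\le C_0\,c(\theta)^2 .
\end{equation}
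\item $\ell\in\H^1(0,T;U')$, $u^0\in U$, $z^0\in\mathcal D(A)$, and
$j^0\in\partial J(z^0)$ a.e.\ for some $j^0\in\L^2$. The initial temperature
satisfies $\theta^0\in\L^\infty$ and $\operatorname{ess\,inf}\theta^0>0$. In case
(I), $u^0$ solves \eqref{eq:sys1} at $t=0$.
\end{enumerate}
For a positive $\C^1$ function $c$, condition \eqref{eq:c} restricts only the
behavior as $\theta\to\infty$. It allows $c(\theta)=(1{+}\theta)^\gamma$ for every
$\gamma\ge1$, and it allows $c$ to be constant on any given bounded interval. Since
solutions take values in the domain of $J$, we may and do assume that $H_1$ and
$H_2$ have compact support. We fix once and for all
\[
q\in\bigl(\tfrac65,\tfrac54\bigr),
\]
so that $\W^{1,q}$ is compactly embedded in $\L^2$.

\begin{definition}[Parametrized solution]\label{def:sol}
Let $\eps\ge0$ and $S>0$. A \emph{parametrized solution} of \eqref{eq:sys} is a
family $(\st,\lambda,u,z,\theta)$ of functions on $[0,S]$ with
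$(u,z,\theta)(0)=(u^0,z^0,\theta^0)$ and the following properties.
\begin{enumerate}[(i)]
\item The real functions $\st$ and $\lambda$ are Lipschitz continuous, and
\begin{equation}\label{eq:clock}
\st(0)=0,\quad\st(S)=T,\quad\st'\ge0,\quad\lambda\ge0,\quad\lambda\st'=\eps\ \text{ a.e.}
\end{equation}
\item $u\in\W^{1,1}(0,S;U)$, and for all $s$
\begin{equation}\label{eq:p1}
-\dive\bigl(\Ee(\ee(u){-}Ez)+\alpha\theta\mathbf I+\Le\ee(w)\bigr)=\ell(\st)\quad\text{in }U',
\end{equation}
where $w\in\C^0([0,S];U)$ satisfies $u'=\st'w$ in case {\rm(V)}, and $w=0$ in case
{\rm(I)}.
\item $z\in\W^{1,q}(0,S;\W^{1,q})\cap\L^\infty(0,S;\H^1)\cap\L^2(0,S;\mathcal D(A))$,
$\sqrt\lambda z'\in\L^2(\calQ_S)$, and
\begin{equation}\label{eq:p2}
\partial\Psi(z')+\lambda z'+Az+\partial J(z)\ni F(u,z,\theta)\quad\text{a.e.\ in }\calQ_S .
\end{equation}
\item $\theta\in\C^0([0,S];\L^2)$ is positive, $g(\theta),\log\theta\in\C^0([0,S];\L^1)$,
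and $\int_{\{\st'>0\}}\st'\|\nabla\log\theta\|_2^2\dd s<\infty$. For all
$s_1\le s_2$ and $\varphi\in\C^1(\overline\Omega)$,
\begin{equation}\label{eq:p3}
\Bigl[\int_\Omega g(\theta)\varphi\dd x\Bigr]_{s_1}^{s_2}
+\int_{s_1}^{s_2}\!\!\int_\Omega\st'\kappa\nabla\theta{\cdot}\nabla\varphi\dd x\dd s
=\int_{s_1}^{s_2}\!\!\int_\Omega(\xi+\theta a)\varphi\dd x\dd s,
\end{equation}
where $\xi\eqldef\Psi(z')+\lambda|z'|^2+\st'\Le\ee(w){:}\ee(w)$ and
$a\eqldef\alpha\dive u'+\D H_2(z){\cdot}z'$.
\end{enumerate}
\end{definition}

Terms with the factor $\st'$ are understood to vanish where $\st'=0$. All the
integrands in \eqref{eq:p3} belong to $\L^1(\calQ_S)$, since
$\nabla\theta=\theta\nabla\log\theta$ and $a\in\L^1(0,S;\L^2)$. If $\eps>0$, then
$\st$ has a Lipschitz inverse and we recover \eqref{eq:sys} in physical time. If
$\eps=0$, the multiplier $\lambda$ vanishes whenever time advances.

We shall use three classical results.
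\begin{enumerate}[(T1)]
\item Let $X\subset B\subset Y$ be Banach spaces, the first embedding being
compact, and let $1\le p<\infty$. A bounded subset of $\L^p(0,T;X)$ whose time
derivatives are bounded in $\L^1(0,T;Y)$ is relatively compact in $\L^p(0,T;B)$
\cite[Cor.~4]{Sim87}.
\item Let $\mathcal J$ be proper, convex and lower semicontinuous on $\L^2$, let
$z\in\W^{1,1}(0,S;\L^2)$, and let $b(s)\in\partial\mathcal J(z(s))$ a.e. If
$(1{+}\|b\|_2)(1{+}\|z'\|_2)$ is integrable, then $\mathcal J(z)$ is absolutely
continuous on $[0,S]$, with derivative $\int_\Omega b{\cdot}z'\dd x$. For
$b,z'\in\L^2(\calQ_S)$ this is \cite[Lemme~3.3]{Bre73}. The change of variable
$\dd\tilde s=(1{+}\|z'\|_2)(1{+}\|b\|_2)^{-1}\dd s$ reduces the general case to
that one.
\item The Neumann heat semigroup $P_\eta$ is self-adjoint, preserves positivity,
constants and integrals, and is contractive on every $\L^p$. It satisfies
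$\|\nabla P_\eta y\|_2\le\|\nabla y\|_2$ and maps $\L^1$ continuously into
$\H^1\cap\L^\infty$. As $\eta\to0$, it tends strongly to the identity of $\L^p$ for
$p<\infty$ \cite{Dav89}.
\end{enumerate}

We close this section by explaining the strategy. In the isothermal theory, $\dot z$
is estimated by differentiating the flow rule in time and testing with $\dot z$
\cite{KRZ13,MiZ14,MRS16}. Here this would produce
$\int_\Omega\dot\theta\,\D H_2(z){\cdot}\dot z\dd x$, whereas \eqref{eq:laws}
controls $\dot\theta$ only in $\L^1+(\H^1)'$. We therefore test with a
\emph{bounded} function of $\dot z/k(t)$, of the kind used by Boccardo and
Gallou\"et \cite{BoG89} for equations with $\L^1$ data. The scalar function $k$ is
built from the entropy production and the rate, averaged over the viscous time
scale $\eps$. The same function then defines the parameter, through
$\dd s=k\dd t$.

\section{Existence and regularity results for the viscous flow rule}\label{s:flow}

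In this section $\eps>0$ and $G$ are given, and we consider the problem
$(\mathrm P_z)$:
\begin{equation}\label{eq:Pz}
\eps\dot z+\psi+Az=G,\qquad\psi\in\partial\Psi(\dot z),\qquad z(0)=z^0 .
\end{equation}
Recall that $\partial\Psi(0)$ is bounded, and that $\psi\in\partial\Psi(v)$ if and
only if $\psi\in\partial\Psi(0)$ and $\psi{\cdot}v=\Psi(v)$. Hence
\begin{equation}\label{eq:sign}
\forall\psi\in\partial\Psi(v)\ \forall\tilde\psi\in\partial\Psi(0):\quad(\psi-\tilde\psi){\cdot}v\ge0 .
\end{equation}
The first lemma is standard (compare \cite{CoV90,MiZ14}).

\begin{lemma}[Existence for $(\mathrm P_z)$]\label{lm:Pz}
For $G\in\L^2(\calQ_T)$, problem \eqref{eq:Pz} has a unique solution
$z\in\H^1(0,T;\L^2)\cap\L^2(0,T;\mathcal D(A))$. The solutions associated with
$G_1$ and $G_2$ satisfy
\begin{equation}\label{eq:lip}
\forall t\in[0,T]:\quad\eps\|\dot z_1-\dot z_2\|_{\L^2(\calQ_t)}\le\|G_1-G_2\|_{\L^2(\calQ_t)} .
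\end{equation}
If $G\in\W^{1,1}(0,T;\L^2)$, then $\dot z\in\L^\infty(0,T;\L^2)\cap\L^2(0,T;\H^1)$.
\end{lemma}

\bproof
Testing the difference of the equations with $\dot z_1-\dot z_2$ gives
\eqref{eq:lip} and uniqueness. Let $G\in\W^{1,1}(0,T;\L^2)$ and let $h$ be a time
step dividing $T$. By convex minimization we solve
\[
\eps v_i+\psi_i+Az_i=G(ih),\qquad\psi_i\in\partial\Psi(v_i),\qquad
v_i\eqldef(z_i-z_{i-1})/h,\qquad i\ge1 .
\]
The first equality also holds for $i=0$ if we set $z_0=z^0$, $\psi_0=0$ and
$v_0=(G(0)-Az^0)/\eps$. We subtract consecutive equations, test with $v_i$ and use
\eqref{eq:sign}:
\[
\tfrac\eps2\bigl(\|v_i\|_2^2-\|v_{i-1}\|_2^2\bigr)+h\nu\|\nabla v_i\|_2^2
\le\|G(ih)-G(ih{-}h)\|_2\|v_i\|_2 .
\]
So the discrete rates are bounded in $\L^\infty(0,T;\L^2)\cap\L^2(0,T;\H^1)$, and
$Az_i$ is bounded in $\L^2$. Weak limits $z,\psi$ of the interpolants satisfy the
equality in \eqref{eq:Pz}. Testing the scheme with $hv_i$, summing, and using weak
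lower semicontinuity, we find
\[
\int_{\calQ_T}\Psi(\dot z)\le\int_{\calQ_T}(G-\eps\dot z){\cdot}\dot z
-\tfrac\nu2\bigl[\|\nabla z\|_2^2\bigr]_0^T=\int_{\calQ_T}\psi{\cdot}\dot z .
\]
As $\psi\in\partial\Psi(0)$, this means that $\psi\in\partial\Psi(\dot z)$. For
general $G$, existence follows by density from \eqref{eq:lip}.
\eproof

Let $\delta\eqldef(5-4q)/3\in(0,\frac1{15})$, and define $\Phi\in\C^2(\Er^m)$ by
$\Phi(\zeta)\eqldef\int_0^{|\zeta|}(1-(1{+}r)^{-\delta})\dd r$. Then
$\D\Phi(\zeta)$ is a nonnegative multiple of $\zeta$, and
\begin{equation}\label{eq:Phi}
|\D\Phi|\le1,\qquad
\bigl(\tfrac12|\zeta|-C\bigr)^+\le\Phi(\zeta)\le\D\Phi(\zeta){\cdot}\zeta\le|\zeta|,\qquad
\frac{\delta\,\mathbf I}{(1{+}|\zeta|)^{1+\delta}}\le\D^2\Phi(\zeta)\le\mathbf I .
\end{equation}
We call a Lipschitz function $k:[0,T]\to[1,\infty)$ \emph{admissible} if
$\eps|\dot k|\le k$.

\begin{lemma}[Rate inequality]\label{lm:rate}
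Let $G\in\W^{1,1}(0,T;\L^2)$ and let $k$ be admissible. Put $v\eqldef\dot z$,
$v(0)\eqldef(G(0)-Az^0)/\eps$ and $Y\eqldef\D\Phi(v/k)$. Then, for $t_1<t_2$ outside
a null set which does not contain $0$,
\[
\eps\Bigl[k\int_\Omega\Phi(v/k)\dd x\Bigr]_{t_1}^{t_2}
+\nu\int_{t_1}^{t_2}\!\!\int_\Omega\nabla v{:}\nabla Y\dd x\dd t
\le\int_{t_1}^{t_2}\Bigl(\|v\|_1+\int_\Omega\dot G{\cdot}Y\dd x\Bigr)\dd t .
\]
\end{lemma}

\bproof
For $t<0$, we extend $z,v,G,k$ by their values at $0$, and $\psi$ by zero. The
equality $\eps v+\psi+Az=G$ then also holds for $t<0$. We subtract its versions at
times $t$ and $t-h$, and we test with $Y(t)/h$. The term containing $\psi$ is
nonnegative by \eqref{eq:sign}.

By \eqref{eq:Phi}, the derivative of $k\Phi(v/k)$ with respect to $\log k$ has
modulus at most $|v|$. Moreover $|\log k(t)-\log k(t{-}h)|\le h/\eps$. With
$\Xi\eqldef k\int_\Omega\Phi(v/k)\dd x$, the convexity of $\Phi$ therefore gives
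\[
\frac\eps h\int_\Omega(v(t)-v(t{-}h)){\cdot}Y(t)\dd x
\ge\eps\,\frac{\Xi(t)-\Xi(t{-}h)}h-\|v(t{-}h)\|_1 .
\]
We integrate over $(t_1,t_2)$, where $t_2$ is a Lebesgue point of $\Xi$ and $t_1$
is a Lebesgue point or zero. As $h\to0$, the backward difference quotients of $z$
and $G$ converge to $v$ in $\L^2(0,T;\H^1)$ and to $\dot G$ in $\L^1(0,T;\L^2)$.
Since $Y\in\L^2(0,T;\H^1)\cap\L^\infty(\calQ_T)$, the inequality follows.
\eproof

\section{Existence result for a regularized problem}\label{s:reg}

Let $\eps,\eta\in(0,1]$, let $P=P_\eta$ be as in (T3), and let $J_\eta$ be the
Moreau--Yosida approximation of $J$. We smooth the coupling in a way that preserves
both laws \eqref{eq:laws}. With $\vartheta=g(\theta)$ and the same initial and
boundary conditions as before, the problem $(\mathrm P_{\eps\eta})$ reads
\begin{subequations}\label{eq:reg}
\begin{align}
&-\dive\bigl(\Ee(\ee(u){-}Ez)+\alpha(P\theta)\mathbf I+\Le\ee(\dot u)\bigr)=\ell,\label{eq:r1}\\
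&\partial\Psi(\dot z)+\eps\dot z+Az\ni G\eqldef F(u,z,P\theta)-\D J_\eta(z),\label{eq:r2}\\
&\dot\vartheta-\dive(\kappa\nabla\theta)=P\xi+\theta Pa,\label{eq:r3}
\end{align}
\end{subequations}
where $\xi=\Psi(\dot z)+\eps|\dot z|^2+\Le\ee(\dot u){:}\ee(\dot u)$ and
$a=\alpha\dive\dot u+\D H_2(z){\cdot}\dot z$. We look for $u\in\H^1(0,T;U)$, $z$ as
in Lemma \ref{lm:Pz}, and $\vartheta\in\C^0([0,T];\L^2)\cap\L^2(0,T;\H^1)$ with
values in a compact subset of $(0,\infty)$. Then
$\dot\vartheta\in\L^2(0,T;(\H^1)')+\L^1(0,T;\L^2)$. By the usual chain rule, we may
test \eqref{eq:r3} with $f(\theta)y$, where $f$ is continuous and piecewise $\C^1$,
and $y\in\H^1\cap\L^\infty$. We introduce the entropy production
\[
\Sigma(t)\eqldef\int_\Omega\Bigl(\frac{P\xi}\theta+\kappa\nabla\log\theta{\cdot}\nabla\log\theta\Bigr)\dd x .
\]
From now on, $C$ denotes constants depending only on the data and on $q$. Any
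further dependence is shown by a subscript.

\begin{lemma}[Energy and entropy estimates]\label{lm:en}
Every solution of $(\mathrm P_{\eps\eta})$ on an interval $[0,\tau]\subset[0,T]$
satisfies
\begin{gather}
\sup_{[0,\tau]}\bigl(\|u\|_{\H^1}+\|z\|_{\H^1}+\|\vartheta\|_1+\|\theta\|_2+\|\log\theta\|_1\bigr)
+\int_0^\tau\Sigma\dd t\le C,\label{eq:en}\\
\|\dot u\|_{\H^1}\le C\ \text{ in case {\rm(V)}},\qquad
\|\dot u\|_{\H^1}\le C\bigl(\|\dot\ell\|_{U'}+\|\dot z\|_2\bigr)\ \text{ in case {\rm(I)}}.\label{eq:udot}
\end{gather}
Moreover, for almost every $t$ and all $y\in\H^1\cap\L^\infty$,
\begin{equation}\label{eq:thdot}
|\langle\dot\theta,y\rangle|\le C\Sigma^{1/2}\|\nabla y\|_2+C\bigl(1+\Sigma+\|\dot z\|_2\bigr)\|y\|_\infty .
\end{equation}
\end{lemma}

\bproof
Let $\mathcal E_\eta$ be the total energy with $J$ replaced by $J_\eta$. We test
\eqref{eq:reg} with $(\dot u,\dot z,1)$. Since $\int_\Omega P\xi=\int_\Omega\xi$
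and $\int_\Omega\theta Pa=\int_\Omega aP\theta$, we get
$\dot{\mathcal E}_\eta=\langle\ell,\dot u\rangle$. We have
$\frac12\operatorname{dist}(\cdot,\operatorname{dom}J)^2\le J_\eta\le J$ and
$g(\theta)\ge\frac{c_0}2\theta^2$. An integration by parts in time, Korn's
inequality and Gr\"onwall's lemma now bound the first four terms of \eqref{eq:en}.

Testing \eqref{eq:r3} with $\varphi/\theta$, where
$\varphi\in\C^1(\overline\Omega)$, gives
\begin{equation}\label{eq:ent}
\frac{\dd}{\dd t}\int_\Omega\bigl(W_0'(\theta)-PW_2\bigr)\varphi\dd x
+\int_\Omega\kappa\nabla\log\theta{\cdot}\nabla\varphi\dd x
=\int_\Omega\Bigl(\frac{P\xi}\theta+\kappa\nabla\log\theta{\cdot}\nabla\log\theta\Bigr)\varphi\dd x .
\end{equation}
We take $\varphi=1$ and use $W_0'(\theta)\le g(\theta)-c_0(\log\theta)^-$ to
complete the proof of \eqref{eq:en}. The bounds \eqref{eq:udot} follow from
\eqref{eq:r1} in case (V), and from its time derivative in case (I). In both cases
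$\|a\|_2\le C(1+\|\dot z\|_2)$.

Finally, testing \eqref{eq:r3} with $y/c(\theta)$ gives
\[
\langle\dot\theta,y\rangle=\int_\Omega\Bigl(-\frac{\kappa\nabla\theta{\cdot}\nabla y}{c(\theta)}
+\frac{c'(\theta)}{c(\theta)^2}\,y\,\kappa\nabla\theta{\cdot}\nabla\theta
+\frac{P\xi+\theta Pa}{c(\theta)}\,y\Bigr)\dd x .
\]
By \eqref{eq:c} we have $1/c\le C/\theta$ and $|c'|/c^2\le C/\theta^2$, which
yields \eqref{eq:thdot}.
\eproof

\begin{proposition}[Existence for $(\mathrm P_{\eps\eta})$]\label{pr:reg}
Problem $(\mathrm P_{\eps\eta})$ has a solution on $[0,T]$. For every solution,
$P\theta$ and $G$ belong to $\W^{1,1}(0,T;\L^2)$.
\end{proposition}

\bproof
Let $M>\|\theta^0\|_\infty$ and
$\mathcal K\eqldef\{\tilde\theta\in\L^2(\calQ_T):0\le\tilde\theta\le M\}$. Given
$\tilde\theta\in\mathcal K$, we first solve \eqref{eq:r1}--\eqref{eq:r2} with
$\theta=\tilde\theta$. For given $z$, equation \eqref{eq:r1} is a linear ordinary
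differential equation in $U$ in case (V), and a linear elliptic problem in case
(I). After elimination of $u$, the map $(z,\tilde\theta)\mapsto G$ is Lipschitz
continuous for the norm of $\L^2(\calQ_t)$, uniformly in $t$. By \eqref{eq:lip} and
Picard's iteration, there is a unique solution
$(u,z)\in\H^1(0,T;U{\times}\L^2)$, and it is a Lipschitz function of
$\tilde\theta\in\mathcal K$.

Next we solve the linear, uniformly parabolic Neumann problem
\[
\dot\vartheta-\dive\Bigl(\frac{\kappa(\ee(u),z,\tilde\theta)}{c(\tilde\theta)}\nabla\vartheta\Bigr)
=P\xi+\tilde\theta Pa,\qquad\vartheta(0)=g(\theta^0).
\]
Its right-hand side is bounded in $\L^1(0,T;\L^2)$ and depends continuously on
$\tilde\theta$ in that space. By (T1) and uniqueness for the linear problem, the map
$\tilde\theta\mapsto g^{-1}(\min(\vartheta^+,g(M)))$ is compact and continuous on
$\mathcal K$. Schauder's theorem provides a fixed point $\theta$.

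It remains to remove the truncation. With $\gamma\eqldef\|Pa\|_\infty/c_0$, let
$m_\pm$ solve
\[
\dot m_+=\gamma m_++\|P\xi\|_\infty,\quad m_+(0)=\operatorname{ess\,sup}g(\theta^0),\qquad
\dot m_-=-\gamma m_-,\quad m_-(0)=\operatorname{ess\,inf}g(\theta^0).
\]
We have $|\theta Pa|\le\gamma\vartheta^+$. Testing with $(\vartheta-m_+)^+$ and
$(m_--\vartheta)^+$ therefore gives $0<m_-\le\vartheta\le m_+$. Let $[0,\tau]$ be
the largest subinterval of $[0,T]$ on which $m_+\le g(M)$. There
$\vartheta=g(\theta)$ and $(\mathrm P_{\eps\eta})$ holds, so $\|G\|_2\le C_\eta$ by
\eqref{eq:en}. Testing \eqref{eq:r2} with $\dot z$ and using \eqref{eq:udot}, we
bound $\xi$ in $\L^1(\calQ_\tau)$ and $a$ in $\L^2(\calQ_\tau)$ independently of
$M$. Hence $m_+(\tau)\le C_{\eps,\eta}$, and $\tau=T$ if $M$ is large.

Finally, \eqref{eq:thdot} applied to $Py$, with $y\in\L^2$, shows that
$P\theta\in\W^{1,1}(0,T;\L^2)$. Since $P\theta$ is bounded and $\D J_\eta$ is
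Lipschitz continuous, $G$ has the same regularity.
\eproof

\section{Global estimate of the transformation rate}\label{s:est}

Throughout this section, $(u,z,\theta)$ solves $(\mathrm P_{\eps\eta})$ on $[0,T]$.

\begin{proposition}[Global rate estimate]\label{pr:rate}
There are constants $S$ and $C$, independent of $\eps$, $\eta$ and the solution,
and an admissible function $k$ such that
\begin{equation}\label{eq:main}
\int_0^Tk\dd t=S,\qquad\eps k\le C,\qquad
\int_0^T\Bigl\|\frac{\dot z}k\Bigr\|_{\W^{1,q}}^q\,k\dd t\le C .
\end{equation}
\end{proposition}

\bproof
We set $v\eqldef\dot z$ and
\[
N\eqldef1+\|\dot\ell\|_{U'}+\Sigma+\|v\|_2,\qquad V\eqldef\int_0^T\|v\|_2\dd t<\infty .
\]
By \eqref{eq:en}, $\int_0^TN\dd t\le C(1+V)$.

\emph{Step 1: the differentiated force.} Let $k$ be admissible and
$Y=\D\Phi(v/k)$. We have
\[
\dot G=E^*\Ee(\ee(\dot u){-}Ev)-\D^2H_1(z)v-(P\theta)\D^2H_2(z)v
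-\partial_t\bigl(\D J_\eta(z)\bigr)-\partial_t(P\theta)\D H_2(z).
\]
The first three terms have $\L^1$ norm at most $CN$, by \eqref{eq:en} and
\eqref{eq:udot}. Since $\D J_\eta$ is monotone and $Y$ is a nonnegative multiple of
$v$, we have $\partial_t(\D J_\eta(z)){\cdot}Y\ge0$ a.e. The last term, tested with
$Y$, equals $-\langle\dot\theta,y\rangle$, where $y\eqldef P(\D H_2(z){\cdot}Y)$. By
(T3), \eqref{eq:en} and $|Y|\le1$,
\[
\|y\|_\infty\le C,\qquad\|\nabla y\|_2\le C(1+\|\nabla Y\|_2).
\]
So \eqref{eq:thdot} gives
$\int_\Omega\dot G{\cdot}Y\dd x\le\frac\nu2\|\nabla Y\|_2^2+CN$. Furthermore
$|\nabla Y|^2\le\nabla v{:}\nabla Y$, because $0\le\D^2\Phi\le\mathbf I$ and
$k\ge1$. Lemma \ref{lm:rate} now yields
\begin{equation}\label{eq:key}
\eps\Bigl[k\int_\Omega\Phi(v/k)\dd x\Bigr]_{t_1}^{t_2}
+\frac\nu2\int_{t_1}^{t_2}\!\!\int_\Omega\nabla v{:}\nabla Y\dd x\dd t\le C\int_{t_1}^{t_2}N\dd t,
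\end{equation}
with $C$ independent of $k$. Note also that $\eps\|v(0)\|_1=\|G(0)-Az^0\|_1\le C$,
since $|\D J_\eta(z^0)|\le|j^0|$.

\emph{Step 2: the choice of $k$.} We first take $k=1$ in \eqref{eq:key}. By
\eqref{eq:Phi},
\[
\eps\|v(t)\|_1\le2\eps\|v(t_1)\|_1+C\eps+C\int_{t_1}^tN\dd\tau .
\]
If $t>\eps$, we average over $t_1\in(t{-}\eps,t)$ and obtain
$\eps\|v(t)\|_1\le C\int_{t-\eps}^tN\dd\tau$. If $t\le\eps$, we take $t_1=0$. In
both cases $\|v(t)\|_1\le Ck_0(t)$ a.e., where
\[
k_0(t)\eqldef1+\frac1\eps\exp\Bigl(-\frac t\eps\Bigr)
+\frac1\eps\int_0^T\exp\Bigl(-\frac{|t-\tau|}\eps\Bigr)N(\tau)\dd\tau .
\]
This function is admissible, and
\begin{equation}\label{eq:k0}
\eps\max_{[0,T]}k_0+\int_0^Tk_0\dd t\le C(1+V).
\end{equation}

\emph{Step 3: the gain of regularity.} Let $\zeta\eqldef v/k_0$, so that
$\|\zeta\|_1\le C$ a.e. We apply \eqref{eq:key} with $k=k_0$, $t_1=0$ and
$t_2\to T$. By \eqref{eq:Phi},
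\begin{equation}\label{eq:X}
\int_0^TXk_0\dd t\le C(1+V),\qquad
X\eqldef\int_\Omega\frac{|\nabla\zeta|^2}{(1{+}|\zeta|)^{1+\delta}}\dd x .
\end{equation}
H\"older's inequality and the embedding $\H^1\subset\L^6$ give
\[
\int_\Omega(1{+}|\zeta|)^{\frac53-\delta}\dd x
\le\bigl\|(1{+}|\zeta|)^{\frac{1-\delta}2}\bigr\|_6^2\,\bigl\|1{+}|\zeta|\bigr\|_1^{2/3}\le C(1+X).
\]
By the choice of $\delta$ we have $(1{+}\delta)q/(2{-}q)=\frac53-\delta$, so Young's
inequality gives
\[
|\nabla\zeta|^q\le\frac{|\nabla\zeta|^2}{(1{+}|\zeta|)^{1+\delta}}+(1{+}|\zeta|)^{\frac53-\delta}.
\]
Hence $\|\zeta\|^q_{\W^{1,q}}\le C(1+X)$. From \eqref{eq:k0} and \eqref{eq:X} we
deduce that
\begin{equation}\label{eq:lin}
\int_0^T\|v\|_{\W^{1,q}}\dd t\le\int_0^T\bigl(1+\|\zeta\|^q_{\W^{1,q}}\bigr)k_0\dd t\le C(1+V).
\end{equation}

\emph{Step 4: the bound on $V$.} Since $c^\Psi P|v|\le P\xi$, we have
\[
\|v\|_1=\int_\Omega P|v|\dd x
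\le\Bigl(\int_\Omega\frac{P|v|}\theta\dd x\Bigr)^{1/2}\Bigl(\int_\Omega\theta P|v|\dd x\Bigr)^{1/2}
\le C\Sigma^{1/2}\|v\|_2^{1/2}.
\]
Ehrling's lemma gives $\|v\|_2\le\mu\|v\|_{\W^{1,q}}+C_\mu\|v\|_1$ for every
$\mu>0$. It follows that $\|v\|_2\le2\mu\|v\|_{\W^{1,q}}+C_\mu\Sigma$. We integrate
in time and use \eqref{eq:lin} and \eqref{eq:en}, which gives
$V\le C\mu(1+V)+C_\mu$. Choosing $\mu$ small, we conclude that $V\le C$.

Let $S$ be the resulting upper bound for $\int_0^Tk_0\dd t$. We obtain $k$ by
adding to $k_0$ the nonnegative constant which makes its integral equal to $S$.
This preserves admissibility and does not increase $k^{1-q}$, so \eqref{eq:main}
follows from \eqref{eq:k0} and \eqref{eq:lin}.
\eproof

\begin{lemma}\label{lm:more}
We have
\begin{equation}\label{eq:more}
\int_0^T\bigl(\|\dot z\|_{\W^{1,q}}+\|a\|_2+\|\xi\|_1+\|\dot\theta\|_{(\W^{1,4})'}
+\|\nabla\theta\|_1^2\bigr)\dd t+\int_{\calQ_T}\theta^{13/6}\dd x\dd t\le C .
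\end{equation}
Moreover, the functions $\log\theta(t)$ are equi-integrable on $\Omega$, uniformly
in $t$, $\eps$, $\eta$ and the solution.
\end{lemma}

\bproof
The bounds on $\dot z$, $a$ and $\dot\theta$ follow from \eqref{eq:main},
\eqref{eq:udot} and \eqref{eq:thdot}. Hence $\theta Pa$ is bounded in
$\L^1(\calQ_T)$, and integrating \eqref{eq:r3} over $\calQ_T$ bounds $\xi$. We also
have $\|\nabla\theta\|_1\le\|\theta\|_2\|\nabla\log\theta\|_2\le C\Sigma^{1/2}$.

Testing \eqref{eq:r3} with $1-(1{+}\theta)^{-1/6}$ shows that
$(1{+}\theta)^{5/12}$ is bounded in $\L^2(0,T;\H^1)$. Then \eqref{eq:more} follows
from
$\int_\Omega(1{+}\theta)^{13/6}\le\|(1{+}\theta)^{5/12}\|_6^2\,\|1{+}\theta\|_2^{4/3}$.

Finally, let $0<\mu<\min(\frac12,\operatorname{ess\,inf}\theta^0)$, and test
\eqref{eq:r3} with $-(\frac1\theta-\frac1\mu)^+$. The conduction term and the term
$P\xi$ have favorable signs. By \eqref{eq:en}, the set $\{\theta(t)<\mu\}$ has
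measure at most $C/|\log\mu|$. Thus
\[
c_0\int_\Omega\Bigl(\log\frac\mu{\theta(t)}-1\Bigr)^+\dd x
\le\int_{\calQ_T\cap\{\theta<\mu\}}|Pa|\dd x\dd\tau\le C|\log\mu|^{-1/2}.
\]
This proves the equi-integrability of $(\log\theta)^-$. That of $(\log\theta)^+$
follows from \eqref{eq:en}.
\eproof

\section{Compactness result for the enthalpy equation}\label{s:comp}

A jump takes no physical time, so the estimates of $\nabla\theta$ give no
compactness along it. We show instead that the enthalpy inherits compactness from
the heat sources.

Let $I$ be a bounded interval and $p\in\{1,2\}$. We say that a bounded sequence
$(f_n)$ in $\L^1(I;\L^p)$ is \emph{compact in space} if, for each $\mu>0$, there is
a bounded sequence $(\bar f_n)$ in $\L^1(I;\C^1(\overline\Omega))$ such that
$\limsup_n\|f_n-\bar f_n\|_{\L^1(I;\L^p)}<\mu$.

Convergent sequences have this property. So do sequences bounded in $\L^1(I;X)$,
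where $X$ is compactly embedded in $\L^p$. In both cases it suffices to apply
finite-rank operators with values in $\C^1(\overline\Omega)$ which tend strongly to
the identity of $\L^p$. The property is stable under sums. It is also stable under
changes of time $f_n\mapsto(f_n{\circ}\sigma_n)\dot\sigma_n$, where $\sigma_n$ is an
increasing diffeomorphism, since these preserve all the norms involved. Finally, it
implies
\begin{equation}\label{eq:Pf}
P_{\eta_n}f_n-f_n\to0\quad\text{in }\L^1(I;\L^p)\quad\text{whenever }\eta_n\to0,
\end{equation}
because $P_\eta$ tends to the identity uniformly on compact subsets of $\L^p$.

The next proof uses the doubling of variables of Kruzhkov \cite{Kru70}. As the
coefficient of $\theta$ in \eqref{eq:r3} is not known to be bounded in
$\L^1(0,T;\L^\infty)$ uniformly, we insert a damping weight, in the spirit of Bresch
and Jabin \cite{BrJ18}.

\begin{proposition}[Compactness at all times]\label{pr:comp}
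Consider solutions of $(\mathrm P_{\eps_n\eta_n})$ with $\eta_n\to0$. Assume that
$(\xi_n)$ and $(a_n)$ are compact in space, in $\L^1(0,T;\L^1)$ and
$\L^1(0,T;\L^2)$ respectively. Then $(\vartheta_n(t_n))$ is relatively compact in
$\L^1$ for every sequence $(t_n)$ in $[0,T]$.
\end{proposition}

\bproof
Fix $\mu\in(0,\frac12)$. We take $n$ large and omit it from the notation. By
\eqref{eq:Pf} and \eqref{eq:en}, we can write
\begin{equation}\label{eq:split}
\dot\vartheta-\dive(\kappa\nabla\theta)=\bar\xi+\theta\bar a+f,
\end{equation}
where $\|f\|_{\L^1(\calQ_T)}\le C\mu$, $\|\bar a\|_{\L^1(\calQ_T)}\le C$, and the
norms of $\bar\xi$ and $\bar a$ in $\L^1(0,T;\C^1(\overline\Omega))$ are at most
$C_\mu$.

\emph{Step 1: equi-integrability.} Let $M\ge\|g(\theta^0)\|_\infty$. By
\eqref{eq:en}, $\int_{\{\vartheta>M\}}(1{+}\theta)\dd x\le CM^{-1/2}$. We test
\eqref{eq:split} with nondecreasing approximations of
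$\mathbf 1_{\{\vartheta>M\}}$. For a suitable $M=M(\mu)$, this gives
\begin{equation}\label{eq:tail}
\sup_{t\in[0,T]}\int_\Omega(\vartheta(t)-M)^+\dd x\le C\mu+C_\mu M^{-1/2}\le C\mu .
\end{equation}

\emph{Step 2: propagation of oscillations.} Let $\rho_r$, $0<r\le1$, be the
standard mollifier, supported in the ball of radius $r$. Define
\[
\omega(x,t)\eqldef\exp\Bigl(-\frac1{c_0}\int_0^t|\bar a(x,\tau)|\dd\tau\Bigr),\qquad
\Lambda_r(t)\eqldef\int_{\Omega\times\Omega}\rho_r(x{-}y)\,\omega(x,t)\,
|\vartheta(x,t)-\vartheta(y,t)|\dd x\dd y .
\]
Then $0<\omega\le1$ and $|\nabla\omega|\le C_\mu$. We subtract \eqref{eq:split} at
$y$ from \eqref{eq:split} at $x$. We test the result on $\Omega\times\Omega$ with
$\rho_r(x{-}y)\omega(x,t)\chi(\vartheta(x){-}\vartheta(y))$, where $\chi$ is a
nondecreasing approximation of the sign function.

The terms containing $\chi'$ have a favorable sign, since
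$\kappa\nabla\theta{\cdot}\nabla\vartheta\ge0$. The other conduction terms are at
most $(C/r+C_\mu)\|\nabla\theta\|_1$. For the sources, $c\geq c_0$ gives
\[
|\theta(x)\bar a(x)-\theta(y)\bar a(y)|
\le\tfrac1{c_0}|\bar a(x)|\,|\vartheta(x)-\vartheta(y)|+\theta(y)|\bar a(x)-\bar a(y)| .
\]
In the limit $\chi\to\operatorname{sign}$, the first term on the right is cancelled
by the term containing $\dot\omega$. The second term and
$\bar\xi(x)-\bar\xi(y)$ contribute at most $C_\mu r$ after integration, and $f$
contributes at most $C\mu$. By \eqref{eq:more},
$\int_{t_0}^t\|\nabla\theta\|_1\dd\tau\le C\sqrt{t-t_0}$. Altogether, for
$t_0\le t$,
\begin{equation}\label{eq:dbl}
\Lambda_r(t)\le\Lambda_r(t_0)+C\,\frac{\sqrt{t-t_0}}r+C\mu+C_\mu\bigl(r+\sqrt{t-t_0}\bigr).
\end{equation}

\emph{Step 3: the choice of $t_0$ and $r$.} Let $0<h<\mu^2$. Suppose first that
$t>h$. We have $\int_0^T\Sigma\dd\tau\le C$ and
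$\int_{t-h}^{t-h^2}(t{-}\tau)^{-1}\dd\tau=|\log h|$. So there is
$t_0\in(t{-}h,t{-}h^2)$ with $\theta(t_0)\in\H^1$ and
\[
(t-t_0)\Sigma(t_0)\le C/|\log h| .
\]
We choose $r=\sqrt{t-t_0}/\mu$. Since
$|\nabla\min(\vartheta,M)|\le C_\mu|\nabla\log\theta|$, estimate \eqref{eq:tail}
gives
\[
\Lambda_r(t_0)\le C\mu+Cr\|\nabla\min(\vartheta(t_0),M)\|_1\le C\mu+C_\mu|\log h|^{-1/2}.
\]
If $t\le h$, we choose $t_0=0$ and $r=\sqrt h/\mu$. Then $\Lambda_r(0)\to0$ as
$h\to0$, by the continuity of translations in $\L^1$.

In view of \eqref{eq:dbl}, we can fix $h=h(\mu)$ with the following property. For
all large $n$ and all $t\in[0,T]$, there is $r\in[h,1]$ such that
$\Lambda_r(t)\le C\mu$.

\emph{Step 4: conclusion.} For this $r$, let
\[
\tilde\vartheta(x)\eqldef\int_\Omega\rho_r(x{-}y)\vartheta(y,t)\dd y\Big/\int_\Omega\rho_r(x{-}y)\dd y .
\]
Since $\Omega$ is Lipschitz, the denominator is bounded below by a positive
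constant. Hence $\|\tilde\vartheta\|_{\C^1(\overline\Omega)}\le C_\mu$ and
$\int_\Omega\omega(t)|\vartheta(t)-\tilde\vartheta|\dd x\le C\mu$. As
$\|\log\omega(t)\|_1\le C$, the set $\{\omega(t)<\sqrt\mu\}$ has measure at most
$C/|\log\mu|$. Therefore
\[
\int_\Omega\min\bigl(1,|\vartheta(t)-\tilde\vartheta|\bigr)\dd x\le C\sqrt\mu+C/|\log\mu| .
\]
Since $\mu$ is arbitrary, $(\vartheta_n(t_n))$ is totally bounded for the
convergence in measure. It is equi-integrable by \eqref{eq:tail}, and Vitali's
theorem completes the proof.
\eproof

\section{Global existence result}\label{s:global}

Let $\eps_n,\eta_n\in(0,1]$ with $\eps_n\to\eps\in[0,1]$ and $\eta_n\to0$. From now
on, functions of the physical time carry a hat. Let
$(\hat u_n,\hat z_n,\hat\theta_n)$ solve $(\mathrm P_{\eps_n\eta_n})$, and let $k_n$
be given by Proposition \ref{pr:rate}. We set
\begin{equation}\label{eq:repar}
\sigma_n(t)\eqldef\int_0^tk_n\dd\tau,\quad\st_n\eqldef\sigma_n^{-1},\quad
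\lambda_n\eqldef\eps_nk_n{\circ}\st_n,\quad
(u_n,z_n,\theta_n)\eqldef(\hat u_n,\hat z_n,\hat\theta_n){\circ}\st_n .
\end{equation}
We also put $w_n\eqldef(\partial_t\hat u_n){\circ}\st_n$ in case (V) and
$w_n\eqldef0$ in case (I). The sources
$\xi_n\eqldef\st_n'\,\hat\xi_n{\circ}\st_n$ and
$a_n\eqldef\st_n'\,\hat a_n{\circ}\st_n$ then have the form given in Definition
\ref{def:sol}. Finally, let
$\mathcal C\eqldef\C^0([0,S];\Er^2{\times}U{\times}\L^2{\times}\L^2)$.

\begin{proposition}[Passage to the limit]\label{pr:lim}
A subsequence of $(\st_n,\lambda_n,u_n,z_n,\theta_n)$ converges in $\mathcal C$ to a
parametrized solution of \eqref{eq:sys}. For all $s_1\le s_2$ and all nonnegative
$\varphi\in\C^1(\overline\Omega)$, the limit satisfies
\begin{gather}
\mathcal E(s_2)-\mathcal E(s_1)=\int_{s_1}^{s_2}\langle\ell(\st),u'\rangle\dd s,\label{eq:law1}\\
\Bigl[\int_\Omega\mathfrak s\varphi\dd x\Bigr]_{s_1}^{s_2}
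+\int_{s_1}^{s_2}\!\!\int_\Omega\st'\kappa\nabla\log\theta{\cdot}\nabla\varphi\dd x\dd s
\ge\int_{s_1}^{s_2}\!\!\int_\Omega\Bigl(\frac\xi\theta
+\st'\kappa\nabla\log\theta{\cdot}\nabla\log\theta\Bigr)\varphi\dd x\dd s.\label{eq:law2}
\end{gather}
\end{proposition}

\bproof
We extract subsequences without relabeling them.

\emph{Step 1: first convergences.} We have $0<\st_n'\le1$, $0\le\lambda_n\le C$ and
$\lambda_n\st_n'=\eps_n$. The admissibility of $k_n$ gives $|\lambda_n'|\le1$. So
$\st_n\to\st$ and $\lambda_n\to\lambda$ uniformly, $\st_n'\rightharpoonup\st'$
weakly-$*$ in $\L^\infty(0,S)$, and \eqref{eq:clock} holds. By \eqref{eq:main},
$z_n'$ is bounded in $\L^q(0,S;\W^{1,q})$. Together with \eqref{eq:en}, this gives
\[
z_n\to z\ \text{ in }\C^0([0,S];\L^2),\qquad
z_n'\rightharpoonup z'\ \text{ in }\L^q(0,S;\W^{1,q}).
\]
By \eqref{eq:more}, $\sqrt{\lambda_n}z_n'$ is bounded in $\L^2(\calQ_S)$, so it
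converges weakly to $\sqrt\lambda z'$. The variation of $\theta_n$ in $(\W^{1,4})'$
is bounded as well. By Helly's theorem, $\theta_n(s)\rightharpoonup\theta(s)$ in
$\L^2$ for every $s$.

In physical time, (T1) and \eqref{eq:more} show that $\hat z_n$ converges in
$\L^2(\calQ_T)$ and that $\hat\theta_n$ converges in $\L^1(\calQ_T)$. Being bounded
in $\L^{13/6}(\calQ_T)$, $\hat\theta_n$ also converges in $\L^2(\calQ_T)$. In case
(V), it follows from \eqref{eq:r1} that $\hat u_n$ converges in $\H^1(0,T;U)$. In
case (I), $u_n$ is a fixed bounded linear function of $(z_n,\ell(\st_n))$. In both
cases $u_n\to u$ in $\C^0([0,S];U)$, with $u\in\W^{1,1}(0,S;U)$.

\emph{Step 2: the flow rule.} The forces
$F_n\eqldef F(u_n,z_n,P_{\eta_n}\theta_n)$ are bounded in $\L^\infty(0,S;\L^2)$, and
for every $s$ they converge weakly in $\L^2$ to $F\eqldef F(u,z,\theta)$. The
embedding $\L^2\subset(\W^{1,q})'$ is compact. By dominated convergence, $F_n\to F$
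in $\L^{q/(q-1)}(0,S;(\W^{1,q})')$, and therefore
\begin{equation}\label{eq:work}
\int_{\calQ_S}F_n{\cdot}z_n'\to\int_{\calQ_S}F{\cdot}z' .
\end{equation}
The inclusion \eqref{eq:r2} becomes
\begin{equation}\label{eq:fn}
\psi_n+\lambda_nz_n'+Az_n+\D J_{\eta_n}(z_n)=F_n,\qquad\psi_n\in\partial\Psi(z_n').
\end{equation}
Thus $Az_n+\D J_{\eta_n}(z_n)$ is bounded in $\L^2(\calQ_S)$. Each of the two terms
is bounded, since $\int_\Omega Az_n{\cdot}\D J_{\eta_n}(z_n)\dd x\ge0$ by
monotonicity. We take weak limits and use the strong convergence of $z_n$ to get
\[
\psi+\lambda z'+Az+j=F,\qquad\psi\in\partial\Psi(0),\quad j\in\partial J(z)\quad\text{a.e.}
\]
Let $\mathcal J(z)\eqldef\int_\Omega(\frac\nu2|\nabla z|^2+J(z))\dd x$, and define
$\mathcal J_n$ in the same way with $J_{\eta_n}$. Then
$Az+j\in\partial\mathcal J(z)$ and $\|Az+j\|_2\le C+\lambda\|z'\|_2$, so that (T2)
applies. Moreover $\mathcal J_n(z^0)\le\mathcal J(z^0)$ and
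$\liminf_n\mathcal J_n(z_n(S))\ge\mathcal J(z(S))$. Testing \eqref{eq:fn} with
$z_n'$ and using \eqref{eq:work}, we obtain
\begin{align*}
\limsup_n\int_{\calQ_S}\bigl(\Psi(z_n')+\lambda_n|z_n'|^2\bigr)
&\le\mathcal J(z^0)-\mathcal J(z(S))+\int_{\calQ_S}F{\cdot}z'\\
&=\int_{\calQ_S}\bigl(\psi{\cdot}z'+\lambda|z'|^2\bigr)
\le\int_{\calQ_S}\bigl(\Psi(z')+\lambda|z'|^2\bigr).
\end{align*}
By weak lower semicontinuity, equality holds throughout, and the two terms on the
left converge separately. This has three consequences. First,
$\psi\in\partial\Psi(z')$, which is \eqref{eq:p2}. Second,
$\lambda_n|z_n'|^2\to\lambda|z'|^2$ strongly in $\L^1(\calQ_S)$. Third,
$\Psi(z_n')\rightharpoonup\Psi(z')$ in $\L^q(\calQ_S)$, because every weak limit
point dominates $\Psi(z')$ and has the same integral.

\emph{Step 3: uniform convergence of the temperature.} We check the assumptions of
Proposition \ref{pr:comp}. The sequence $\Psi(z_n')$ is bounded in
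$\L^1(0,S;\W^{1,q})$, and $\lambda_n|z_n'|^2$ converges in $\L^1(\calQ_S)$. The
sequence $\D H_2(z_n){\cdot}z_n'$ is bounded in
$\L^1(0,S;\W^{1,1}\cap\L^{3q/(3-q)})$, and this intersection is compactly embedded
in $\L^2$. The terms containing $\partial_t\hat u_n$ occur only in case (V), where
they converge strongly by Step 1. So $(\hat\xi_n)$ and $(\hat a_n)$ are compact in
space, and so are $(\xi_n)$ and $(a_n)$.

The functions $\|\xi_n\|_1$ and $\|a_n\|_2$ are equi-integrable on $(0,S)$, by Step
2, \eqref{eq:main} and \eqref{eq:udot}. By \eqref{eq:more}, the integral of
$\|\nabla\hat\theta_n\|_1$ over $(\st_n(s_1),\st_n(s_2))$ is at most
$C|s_2-s_1|^{1/2}$. So \eqref{eq:r3} shows that the functions
$s\mapsto\int_\Omega g(\theta_n)\varphi\dd x$ are equicontinuous for each
$\varphi\in\C^1(\overline\Omega)$. We may assume that they all converge uniformly.
If $s_n\to s$, Proposition \ref{pr:comp} then shows that $g(\theta_n(s_n))$
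converges in $\L^1$ to a limit which depends only on $s$. Hence $g(\theta_n)$
converges in $\C^0([0,S];\L^1)$. Since
$\frac{c_0}2|\theta_1-\theta_2|^2\le|g(\theta_1)-g(\theta_2)|$, we conclude that
\[
\theta_n\to\theta\ \text{ in }\C^0([0,S];\L^2),\qquad
g(\theta_n)\to g(\theta)\ \text{ in }\C^0([0,S];\L^1).
\]
By \eqref{eq:en} and Fatou's lemma, $\theta(s)>0$ a.e., for every $s$. We have
$|W_0'(\theta)|\le g(\theta)+C|\log\theta|$. So Lemma \ref{lm:more} and Vitali's
theorem show that $\log\theta_n$ and $W_0'(\theta_n)$ also converge in
$\C^0([0,S];\L^1)$.

\emph{Step 4: the momentum and heat equations.} It now follows from \eqref{eq:r1}
that $w_n\to w$ in $\C^0([0,S];U)$ and that \eqref{eq:p1} holds. In case (V), the
relation $u_n'=\st_n'w_n$ passes to the limit. Hence $\xi_n\rightharpoonup\xi$ in
$\L^1(\calQ_S)$ and $a_n\rightharpoonup a$ in $\L^q(0,S;\L^2)$. By \eqref{eq:Pf},
\begin{equation}\label{eq:src}
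P_{\eta_n}\xi_n\rightharpoonup\xi,\qquad
\theta_nP_{\eta_n}a_n\rightharpoonup\theta a\qquad\text{in }\L^1(\calQ_S).
\end{equation}
We treat the conduction term in physical time. For all but countably many $t$, the
equation $\st(s)=t$ has a unique solution $\sigma(t)$, and then
$\sigma_n(t)\to\sigma(t)$. So $(\hat u_n,\hat z_n,\hat\theta_n)$ converges to
$(\hat u,\hat z,\hat\theta)\eqldef(u,z,\theta){\circ}\sigma$ in
$\L^2(0,T;U{\times}\L^2{\times}\L^2)$. The conductivities $\hat\kappa_n$ are bounded
and converge in measure, and
$\nabla\log\hat\theta_n\rightharpoonup\nabla\log\hat\theta$ in $\L^2(\calQ_T)$.
Therefore
\[
\int_{\st_n(s_1)}^{\st_n(s_2)}\!\!\int_\Omega
\hat\kappa_n\hat\theta_n\nabla\log\hat\theta_n{\cdot}\nabla\varphi
\ \to\ \int_{\st(s_1)}^{\st(s_2)}\!\!\int_\Omega\hat\kappa\nabla\hat\theta{\cdot}\nabla\varphi
=\int_{s_1}^{s_2}\!\!\int_\Omega\st'\kappa\nabla\theta{\cdot}\nabla\varphi .
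\]
In the last substitution we used that $\sigma(\st(s))=s$ whenever $\st'(s)>0$. The
same substitution gives the bound on $\nabla\log\theta$ required in Definition
\ref{def:sol}. Together with \eqref{eq:src}, this proves \eqref{eq:p3}.

\emph{Step 5: the two laws.} We test \eqref{eq:p1} with $u'$ and \eqref{eq:p2} with
$z'$, using (T2). Adding \eqref{eq:p3} with $\varphi=1$ gives \eqref{eq:law1}.

Next we integrate \eqref{eq:ent} over $(\st_n(s_1),\st_n(s_2))$. The left-hand side
converges to that of \eqref{eq:law2}, by Steps 3 and 4. The term which is quadratic
in $\nabla\log\hat\theta_n$ is weakly lower semicontinuous. For $M>0$, the functions
$\min(M,1/\theta_n)$ are bounded and converge in measure, so \eqref{eq:src} gives
\[
\liminf_n\int_{s_1}^{s_2}\!\!\int_\Omega\frac{P_{\eta_n}\xi_n}{\theta_n}\,\varphi
\ge\int_{s_1}^{s_2}\!\!\int_\Omega\min(M,1/\theta)\,\xi\varphi .
\]
Letting $M\to\infty$ yields \eqref{eq:law2}.
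\eproof

For $\eps\in[0,1]$, let $\mathcal M_\eps\subset\mathcal C$ be the set of all limits
of sequences \eqref{eq:repar} with $(\eps_n,\eta_n)\to(\eps,0)$. We can now state
the main result.

\begin{theorem}[Global existence result]\label{th:global}
Assume {\rm(A1)--(A5)}, and let $q\in(\frac65,\frac54)$. There is $S>0$, depending
only on the data and on $q$, for which the following statements hold.
\begin{enumerate}[(i)]
\item The rate-independent problem, that is \eqref{eq:sys} with $\eps=0$, has a
parametrized solution on $[0,S]$ which satisfies the energy balance
\eqref{eq:law1} and the Clausius--Duhem inequality \eqref{eq:law2}. More precisely,
for every $\eps\in[0,1]$ the set $\mathcal M_\eps$ is nonempty and consists of
parametrized solutions of \eqref{eq:sys} with these two properties.
\item If $\eps_n\to0$ and $\mathsf X_n\in\mathcal M_{\eps_n}$, then a subsequence of
$(\mathsf X_n)$ converges in $\mathcal C$ to an element of $\mathcal M_0$.
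\item Jumps are adiabatic. On an interval where $\st$ is constant, $\theta(x,\cdot)$
is absolutely continuous for almost every $x\in\Omega$, and
\[
c(\theta)\theta'=\Psi(z')+\lambda|z'|^2+\theta\,\D H_2(z){\cdot}z' .
\]
\end{enumerate}
\end{theorem}

\bproof
Statement (i) follows from Propositions \ref{pr:reg}, \ref{pr:rate} and
\ref{pr:lim}. For (ii), we choose a curve of the form \eqref{eq:repar} within
distance $1/n$ of $\mathsf X_n$, with parameters within distance $1/n$ of
$(\eps_n,0)$. We then apply Proposition \ref{pr:lim} to these curves. For (iii),
\eqref{eq:p3} shows that on such an interval $g(\theta)$ is absolutely continuous
with values in $\L^1$, with derivative $\xi+\theta a$. There $\st'=0$ and
$\alpha\dive u'=0$. Since $g^{-1}$ is Lipschitz and of class $\C^1$, Fubini's
theorem gives the claim.
\eproof

\begin{remark}
{\rm Let $\eps=0$ and $\sigma(t)\eqldef\min\{s:\st(s)=t\}$. In physical time,
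$\hat z=z{\circ}\sigma$ has bounded variation with values in $\W^{1,q}$. The
Lipschitz function $\st$ maps $\{\st'=0\}$, and every null set, onto a null set. So
for almost every $t$, $\hat z$ is differentiable and satisfies \eqref{eq:sys2} with
$\eps=0$, pointwise almost everywhere in $\Omega$. Viscosity survives only on the
open set $\{\lambda>0\}$, on each component of which $\st$ is constant. There
$\int\lambda\|z'\|_2^2\dd s$ is the additional mechanical energy that the jump turns
into heat.}
\end{remark}

\begin{remark}
{\rm Theorem \ref{th:global} makes no claim of uniqueness. Its proof uses the
gradient term $\nu>0$, the isotropy of the vanishing viscosity and the $\C^2$
regularity of $H_2$. It also uses the linear growth of $c$, which is the growth
assumed in \cite{PaP11} for local existence. Our conductivity is bounded, as in the
classical Fourier law, whereas in \cite{PaP11} it is comparable to $c$. We have not
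treated a heat capacity which stays bounded as $\theta\to\infty$, the unsmoothed
coupling $\theta|z|$, or thermal expansion with $\Le=0$.}
\end{remark}

\end{document}
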